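\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{ROBUST STRUCTURAL INSTABILITY\\ OF A BIOCHEMICAL PROCESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaos in the ten-dimensional model of steroid transformation by \emph{Arthrobacter globiformis} cells has so far been inferred from computed Lyapunov indices. We prove that it occurs. For an open set of positive constants, the model has a Lorenz attractor with a physical measure, the Lyapunov spectrum $(+,0,-,\dots,-)$ and no windows of periodicity. Every system in this set is structurally unstable. In another region, a change of the dissipation coefficient alone produces folded strange attractors on a set of positive measure, and infinitely many coexisting stable cycles on a residual subset of an interval. Both results follow from an explicit reduction of the model to a family containing the Lorenz equations. Of the 37 constants, 13 can be prescribed. The other 24 are constructed and are not those of the numerical studies.
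\end{abstract}

\section{Introduction}

Open chemical systems can organize themselves into stationary, periodic and chaotic modes \cite{NP}. For a model of a metabolic process, one wants to know which modes its rate laws permit and which survive a small change of the constants. Integration over a finite time does not settle this, since a stable cycle of very long period can look like a strange attractor.

We study the model of a bioreactor with \emph{Arthrobacter globiformis} cells that goes back to \cite{Gachok}. Grytsay \cite{G10} computed its full spectrum of Lyapunov indices as a function of the dissipation coefficient $\alpha$ of the membrane potential. He found chaotic modes separated by windows of periodicity, attributed them to a fold or a funnel, and described the process as structurally unstable. Later works added Lyapunov dimensions, entropies, Fourier spectra and histograms of invariant measures \cite{GM13,G17,G25}. All this evidence is numerical. To our knowledge, chaos has not been proved in this model for any values of the constants.

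Rigorous results exist for other chemical systems. Susits and T\'oth \cite{ST} and Plesa \cite{Plesa} design reaction networks that reproduce the Lorenz attractor. Drubi, Ib\'a\~nez and Rodr\'iguez \cite{DIR} obtain strange attractors in coupled Brusselators from a degenerate equilibrium. In our problem the network and its rate laws are given in advance, and we seek chaos on a whole open set of constants.

Theorem 1 shows that the model contains the Lorenz equations as a limit. Theorem 2 deduces chaos and structural instability on an open set, with control of all ten Lyapunov indices. Theorem 3 establishes the fold mechanism under a change of $\alpha$. The last two theorems also give modes that, as far as we know, have not been reported for this model: chaos without windows, and infinitely many coexisting stable cycles.

The idea of finding Lorenz attractors near three zero eigenvalues comes from \cite{SST}; see also \cite{OT}, whose perturbation of a Hamiltonian loop we adapt. Our route to the fold uses Shilnikov's saddle-focus loop \cite{Sh,OS}, Belyakov's transition from a saddle to a saddle-focus \cite{Bel}, and the usual quadratic rescaling \cite{PT}. What is new is the reduction of the biochemical model and its consequences.

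We now fix the terms and state the results on which the proofs rely. An invariant probability measure is \emph{physical} if it gives the time averages of all continuous functions for a set of initial states of positive volume, called its basin. The \emph{Lyapunov indices} $\lambda_1\ge\lambda_2\ge\dots$ of an ergodic measure are its Oseledets exponents. A system is \emph{structurally stable} if all $C^1$-close systems are topologically equivalent to it. This property is open, and it excludes homoclinic loops of equilibria and homoclinic tangencies of saddle cycles \cite{R73}.

Let $K$ be a compact domain and $M>0$. We say that a system is \emph{$M$-reduced on $K$ to the field $f$} if a region of its phase space has $C^r$ coordinates $x\in K$, $|w|\le1$, in which
\[
\dot x=f(x),\qquad \dot w=\mathcal A(x,w)w,\qquad
\langle\mathcal A(x,w)\xi,\xi\rangle\le-M|\xi|^2\ \text{ for all }\xi. \tag{$*$}
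\]
Attractors, stable cycles, loops, tangencies and physical measures of $f$ inside $K$ then give the same objects in the full system. They lie in $w=0$, and their basins and stable manifolds are multiplied by the ball $|w|<1$. The variational equations at $w=0$ are block diagonal. Hence the Lyapunov spectrum consists of that of $f$ and of indices not exceeding $-M$.

\medskip
\noindent\textbf{(A) Slow manifolds} \cite{Fen}. Consider $\dot x=f(x,w)$, $h\dot w=g(x,w)$ with smooth $f,g$. Suppose that $g(x,w_0(x))=0$ near $K$ for a smooth $w_0$, and that all eigenvalues of $g_w(x,w_0(x))$ have negative real parts. Given $r,M,\delta$, there are $r'$ and $h_0$ with the following property. For $0<h<h_0$, every such system whose right-hand sides are $h_0$-close to $f,g$ in $C^{r'}$ near the graph of $w_0$ is $M$-reduced on $K$ to a field that is $\delta$-close to $f(x,w_0(x))$ in $C^r$. The same holds for families, with parameters treated as slow variables. This is Fenichel's normal form, with $w$ measured in a Lyapunov norm.

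\medskip
\noindent\textbf{(B) The Lorenz attractor.} The Lorenz field $f_L$ with parameters $(10,28,8/3)$ has a bounded open trapping region $U$ in which the following holds for every $C^2$-close field $f$. The maximal invariant set is an attractor with a dense orbit and a saddle equilibrium. It has a dominated splitting $E^s\oplus E^{cu}$, with uniform contraction of the line $E^s$ and uniform expansion of area in the plane $E^{cu}$, which contains the flow direction \cite{Tucker,MPP}. It carries a unique physical measure. This measure is ergodic, its basin has full volume in $U$, and its entropy equals $\lambda_1>0$ \cite{APPV}. The measure and $E^{cu}$ depend continuously on $f$ \cite{Araujo}. An arbitrarily $C^1$-small change of $f$ in $U$ creates a homoclinic loop of the equilibrium; see \cite{ABS}, or apply the connecting lemma \cite{Hayashi} to a dense orbit.

\medskip
\noindent\textbf{(C) Folded attractors} \cite{Berger}, extending \cite{BC}. Let a family of maps be sufficiently $C^2$-close to $(x,y)\mapsto(x^2+a,0)$ on $|x|,|y|,|a|\le3$. For a set of $a$ of positive Lebesgue measure near $-2$, it has an ergodic physical measure with a positive Lyapunov index.

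\medskip
\noindent\textbf{(D) Newhouse intervals} \cite{New}. Let a sufficiently smooth one-parameter family of surface diffeomorphisms unfold, with nonzero speed, a quadratic homoclinic tangency of an area-contracting saddle. Then there is a nearby parameter interval in which homoclinic tangencies occur on a dense set, and infinitely many sinks coexist on a residual set.

\section{Mathematical Model}

Put $V(X)=X/(1+X)$ and
\[
J_1=l_1V(E_1)V(G),\qquad J_2=l_2V(E_2)V(N)V(P),\qquad
J_3=\frac{l\,V(Q_T-Q)V(O_2)}{1+\Psi^2}.
\]
The model of \cite{G10} is
\begin{align}
\dot G&=\frac{G_0}{N_3+G+\gamma_2\Psi}-J_1-\alpha_3G,\\
\dot P&=J_1-J_2-\alpha_4P,\\
\dot B&=J_2-k_1V(\Psi)V(B)-\alpha_5B,\\
\dot N&=-J_2-l_7V(Q)V(N)+k_2V(B)\frac{\Psi}{K_{10}+\Psi}+\frac{N_0}{N_4+N}-\alpha_6N,\\
\dot E_1&=E_{10}\frac{G^2}{\beta_1+G^2}\,\frac{N_1}{N_1+P+mN}-J_1+l_4V(e_1)V(Q)-a_1E_1,\\
\dot e_1&=J_1-l_4V(e_1)V(Q)-\alpha_1e_1,\\
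\dot Q&=6J_3-l_6V(e_1)V(Q)-l_7V(Q)V(N),\\
\dot O_2&=\frac{O_{20}}{N_5+O_2}-J_3-\alpha_7O_2,\\
\dot E_2&=E_{20}\frac{P^2}{\beta_2+P^2}\,\frac{N}{\beta+N}\,\frac{N_2}{N_2+B}
 -l_{10}V(E_2)V(N)V(P)-\alpha_2E_2,\\
\dot\Psi&=l_5V(E_1)V(G)+l_9V(N)V(Q)-\alpha\Psi .
\end{align}
We write $Q_T$ for the constant $Q^0+q^0$ of \cite{G10}. We have closed a bracket left open in its Eq.~(9), and we identify the constant $k_{16}$ of its Eq.~(4) with the $k_2$ of its parameter list.

The variables $G$, $P$ and $B$ are the concentrations of hydrocortisone, prednisolone and its $20\beta$-oxyderivative, and $N$ is that of NADH. The two forms of the first enzyme are $E_1$ and $e_1$, and the second enzyme is $E_2$. Finally, $Q$ is the oxidized respiratory chain, $O_2$ is oxygen, and $\Psi$ is the membrane potential.

The physical region, where all variables are nonnegative and $Q\le Q_T$, is forward invariant. In it, each equation other than (7) consists of a bounded term and a linear decay, so trajectories are bounded. Each nonlinear part is nonincreasing in its own variable. The sum of the Lyapunov indices therefore satisfies
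\[
\Lambda\le-(\alpha+a_1+\alpha_1+\dots+\alpha_7)<0
\]
for all positive constants.

The model has 37 constants. We fix arbitrary positive values of the twelve constants
\[
a_1,\ \alpha_1,\ \alpha_3,\ \alpha_7,\ \beta_1,\ \gamma_2,\ k_1,\ l_6,\ N_2,\ N_3,\ N_5,\ Q_T,
\]
and a reference value $\alpha_*>0$ of $\alpha$. These are the \emph{prescribed values}. They may be those of \cite{G10}, with $\alpha_*$ in the interval $(0.0321,0.033)$ scanned there.

\section{Results of Studies}

\subsection{The Lorenz equations as a limit of the model}

Consider the family
\begin{equation}\label{NF}
X'=Y,\qquad Y'=c+\mu X-\gamma Y-X^3-XZ,\qquad Z'=b(\omega X+\rho X^2-Z).
\end{equation}
It includes the Lorenz equations $x_1'=\sigma(x_2-x_1)$, $x_2'=r_Lx_1-x_2-x_1x_3$, $x_3'=x_1x_2-bx_3$. Indeed, the known substitution $X=x_1/\sqrt2$, $Y=X'$, $Z=\sigma x_3-x_1^2/2$ (see \cite{OT}) gives \eqref{NF} with $c=\omega=0$, $\gamma=\sigma+1$, $\mu=\sigma(r_L-1)$ and $\rho=2\sigma/b-1$. The field $f_L$ corresponds to
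\begin{equation}\label{Lor}
c=\omega=0,\quad \gamma=11,\quad \mu=270,\quad b=8/3,\quad \rho=13/2 .
\end{equation}

\begin{theorem}
Fix real $\gamma,\mu,\omega$, positive $b,\rho,M,\delta$, an integer $r\ge2$, a closed ball $K\subset\mathbb R^3$ and a compact interval $J$. There exist
\begin{itemize}
\item a number $\e>0$;
\item a nonconstant affine function $\alpha(c)$, positive on $J$, with $\alpha(0)=\alpha_*$ and $|\alpha(c)-\alpha_*|<\delta$ on $J$;
\item an open set $\Pi$ of positive values of the other 36 constants, containing a point with the twelve prescribed values,
\end{itemize}
with the following property. For every point of $\Pi$ and every $c\in J$, system (1)--(10) with $\alpha=\alpha(c)$, written in the time $\tau=\e t$, is $M$-reduced on $K$ to a field $f_c$. The family $f_c$ is $\delta$-close to \eqref{NF} in $C^r(K\times J)$. The region of the reduction lies in the interior of the physical region.
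\end{theorem}

\begin{proof}
We use three small numbers $\eta,h,\e$. The order in which they are chosen is given at the end.

\medskip\noindent\emph{Step 1: elimination of $B$, $e_1$ and $Q$.} Put $v=V(Q_T)$ and
\[
l=l_4=\alpha_5=\frac1\eta,\qquad k_2=\frac1{\eta h},\qquad
B=\eta\hat B,\quad e_1=\eta\hat e,\quad Q=Q_T-\eta\hat Q .
\]
With the other constants fixed, Eqs.~(3), (6) and (7) become
\[
\eta\dot{\hat B}=J_2-\hat B+O(\eta),\qquad
\eta\dot{\hat e}=J_1-v\hat e+O(\eta),\qquad
\eta\dot{\hat Q}=l_7vV(N)-\frac{6V(O_2)}{1+\Psi^2}\hat Q+O(\eta).
\]
Let the other seven variables be positive. At $\eta=0$, these right-hand sides have a unique zero. It is positive, and the Jacobian there is diagonal with negative entries. Thus (A) applies. The limiting seven equations are obtained by the replacements
\begin{equation}\label{seven}
\begin{gathered}
k_2V(B)\to J_2/h,\qquad l_4V(e_1)V(Q)\to J_1,\qquad J_3\to l_7vV(N)/6,\\
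V(Q)\to v,\qquad N_2/(N_2+B)\to1 .
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 2: elimination of $G$, $P$, $N$ and $O_2$.} Take $y_0\in(\frac12,1)$ and positive numbers $A,C,D,A_1,A_2,\kappa,\theta,\beta,\alpha_2$, to be specified in Step 3. Put
\[
u_0=1-y_0,\qquad d=y_0u_0,\qquad S(u)=\frac{u^2}{\theta+u^2},\qquad T(y)=\frac{y}{\beta(1-y)+y}.
\]
The remaining eighteen constants are
\begin{gather*}
G_0=l_1=h^{-3},\qquad N_1=m=h^{-2},\qquad K_{10}=N_4=\alpha_4=h^{-1},\qquad l_{10}=h,\\
l_2=\frac{\kappa}{h^2},\quad N_0=\frac{C}{h^2},\quad \beta_2=\frac{\theta}{h^2},\quad
\alpha_6=\frac Ah,\quad l_7=\frac{D}{vh},\quad O_{20}=\frac{DN_5}{h},\\
l_5=\frac{A_1}{\kappa h},\qquad l_9=\frac{A_2}{\kappa v},\qquad E_{10}=a_1h,\qquad
E_{20}=\frac{\alpha_2h}{S(u_0)T(y_0)} .
\end{gather*}
Substitute $G=\hat G/h$, $P=\hat P/h$, $E_1=hu$, $E_2=hz$, and write $y=V(N)$. Then $1/(1+N)=1-y$ and $N/(\beta+N)=T(y)$. Up to terms $O(h)$ on the right-hand sides, the seven equations are
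\begin{align*}
h\dot{\hat G}&=1/\hat G-u,& \dot u&=a_1(1-y-u),\\
h\dot{\hat P}&=u-\hat P,& \dot z&=\alpha_2\Big(\frac{S(\hat P)T(y)}{S(u_0)T(y_0)}-z\Big),\\
h\dot N&=y\,[\kappa z(\Psi-1)-H(y)],& \dot\Psi&=(A_1u+A_2y)/\kappa-\alpha\Psi,\\
h\dot O_2&=D\Big(\frac{N_5}{N_5+O_2}-\frac y6\Big),
\end{align*}
where
\[
H(y)=D-\frac Cy+\frac A{1-y}.
\]
The function $H$ maps $(0,1)$ onto $\mathbb R$, and $dH/dy>0$. So the four fast equations have a unique positive equilibrium for all positive $u,z,\Psi$:
\[
\hat G=1/u,\qquad \hat P=u,\qquad H(y)=\kappa z(\Psi-1),\qquad O_2=N_5(6/y-1).
\]
Their Jacobian is triangular with a negative diagonal, and (A) applies again.

Put $s=u_0-u$, $x=y-y_0$, $\xi=\kappa(\Psi-1)$, and choose $\kappa=(A_1u_0+A_2y_0)/\alpha_*$. The limiting three equations are
\begin{equation}\label{three}
\begin{aligned}
\dot s&=a_1(x-s),\\
\dot\xi&=\kappa(\alpha_*-\alpha)-A_1s+A_2x-\alpha\xi,\\
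\dot z&=\alpha_2(\Phi(s,x)-z),
\end{aligned}
\qquad
\begin{aligned}
H(y_0+x)&=z\xi,\\
\Phi(s,x)&=\frac{S(u_0-s)T(y_0+x)}{S(u_0)T(y_0)} .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: choice of the constants in \eqref{three}.} Choose $y_0\in(\frac12,1)$ and $p\in(0,1)$ so that
\begin{equation}\label{rho}
\rho=\frac{p\,(2+y_0-2p)}{2y_0u_0}.
\end{equation}
This is possible for every $\rho>0$: the right-hand side tends to $0$ as $p\to0$, and at $p=\frac12$ it tends to $\infty$ as $y_0\to1$. For \eqref{Lor}, one can take $y_0=p=11/12$. Put
\[
\chi=\frac pd,\qquad k=\sqrt{\frac{d}{a_1\alpha_*}},\qquad
\zeta=\frac{\e b\chi d}{a_1},\qquad
\chi_1=\chi-\frac{\e b\chi}{a_1}+\frac{\e\omega k}{d},
\]
and set
\begin{gather*}
A=u_0^2(u_0+\zeta),\qquad C=y_0^2(y_0-\zeta),\qquad D=y_0-u_0-\zeta,\\
A_1=a_1-\e\gamma-\frac{\e^2\mu}{a_1},\qquad A_2=a_1+\alpha_*-\e\gamma,\qquad \alpha_2=\e b,\\
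\beta=\frac{p\,y_0}{(1-p)u_0},\qquad \theta=\frac{\chi_1u_0^3}{2-\chi_1u_0},\qquad
\alpha(c)=\alpha_*-\frac{\e^3k\,c}{a_1\kappa}.
\end{gather*}
All nine are positive for small $\e$, because $y_0>u_0$ and $\chi u_0=p/y_0<2$. Only $\alpha$ depends on $c$.

These choices have two consequences. First, partial fractions give the exact identity
\begin{equation}\label{H}
H(y)=x+\frac{\zeta x^2+x^3}{y(1-y)},\qquad y=y_0+x .
\end{equation}
Second, the first two derivatives of $\ln T$ at $y_0$ are $\chi$ and $\chi^2-2\chi/y_0$. Those of $\ln S$ at $u_0$ are $\chi_1$ and $\chi_1^2-3\chi_1/u_0$. By \eqref{rho},
\[
2\chi^2-\frac{2\chi}{y_0}-\frac{3\chi}{u_0}=-\frac{p(2+y_0-2p)}{d^2}=-\frac{2\rho}d .
\]
Hence, for $s=O(\e)$ and $x-s=O(\e^2)$,
\begin{equation}\label{Phi}
\Phi(s,x)=1+\chi(x-s)+(\chi-\chi_1)s-\frac\rho d\,s^2+O(\e^3).
\end{equation}

\medskip\noindent\emph{Step 4: rescaling.} Use $(s,x,z)$ as coordinates in \eqref{three} and put
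\begin{equation}\label{scale}
s=\e kX,\qquad x=s+\frac{\e^2k}{a_1}Y,\qquad
z=1+\frac{\e b\chi}{a_1}s-\frac{\e^2}{a_1\alpha_*}Z,\qquad \tau=\e t .
\end{equation}
For small $\e$, the ball $K$ corresponds to positive $u,z,\Psi$. All expressions below are analytic in $(\e,X,Y,Z,c)$, so the remainder estimates hold in $C^r(K\times J)$. A prime denotes $d/d\tau$.

The first equation of \eqref{three} is exactly $X'=Y$.

For the third equation, \eqref{scale} and \eqref{Phi} give
\begin{align*}
\dot z&=\e b\chi(x-s)-\frac{\e^3}{a_1\alpha_*}Z',\\
\alpha_2(\Phi-z)&=\e b\Big[\chi(x-s)-\frac{\e\omega k}{d}s-\frac\rho ds^2+\frac{\e^2}{a_1\alpha_*}Z+O(\e^3)\Big].
\end{align*}
The terms with $x-s$ cancel. Since $k^2/d=1/(a_1\alpha_*)$, we obtain
\[
Z'=b(\omega X+\rho X^2-Z)+O(\e).
\]

For the second equation, write $\xi=H/z=x+R$. By \eqref{H} and \eqref{scale},
\begin{align*}
R&=\frac{x(1-z)}z+\frac{\zeta x^2+x^3}{z\,y(1-y)}
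=-\frac{\e b\chi}{a_1}s^2+\frac{\e^2sZ}{a_1\alpha_*}+\frac{\zeta s^2+s^3}{d}+O(\e^4)\\
&=\frac{\e^3k}{a_1\alpha_*}(XZ+X^3)+O(\e^4),
\end{align*}
where the choice of $\zeta$ removes the terms with $s^2$. Substituting $\xi=x+R$ and $x=s+\dot s/a_1$ into the equation for $\xi$ gives the exact relation
\[
\ddot s+(a_1+\alpha-A_2)\dot s+a_1(\alpha+A_1-A_2)s+a_1\alpha R+a_1\dot R=a_1\kappa(\alpha_*-\alpha).
\]
Divide by $\e^3k$. The term with $\dot R$ becomes a linear combination of $X',Y',Z'$ with coefficients $O(\e)$. Solving for $Y'$, we find
\[
Y'=c+\mu X-\gamma Y-X^3-XZ+O(\e).
\]

\medskip\noindent\emph{Step 5: order of the choices.} First fix $\e$ so that the rescaled system \eqref{three} is $\delta/2$-close to \eqref{NF} and $|\alpha(c)-\alpha_*|<\delta$. Next fix $h$ so small that (A), as used in Step 2, gives the required accuracy and contraction for the seven equations and for all families sufficiently $C^{r'}$-close to them. Finally, fix $\eta$ so small that Step 1 reduces (1)--(10), with the required contraction, to one of these close families. The composition of the two reductions again has the form $(*)$.

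Statement (A) allows small perturbations of the right-hand sides. The conclusion therefore persists when all 36 constants vary independently in a small neighbourhood $\Pi$ of the constructed point.
\end{proof}

The construction has a biochemical meaning. NADH raises the membrane potential, which promotes the regeneration of NADH. This positive feedback is opposed, after a lag, by the repression of $E_1$ by NADH. Its gain is set by the slowly renewed enzyme $E_2$. The synthesis of $E_2$ needs both NADH and prednisolone, so it peaks at an intermediate level of NADH. A large deviation of either sign thus lowers the gain, which produces the terms $\rho X^2$ and $-XZ$.

\subsection{A strange attractor without windows of periodicity}

Let $\lambda_1^L>\lambda_2^L=0>\lambda_3^L=-41/3-\lambda_1^L$ be the Lyapunov indices of the physical measure of $f_L$. Denote the flow of (1)--(10) by $\varphi_t$.

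\begin{theorem}
For every sufficiently small $\delta>0$, there are $\e>0$ and an open set of positive values of all 37 constants, containing a point with the thirteen prescribed values, on which the following holds.
\begin{enumerate}
\item[(a)] The system has an open forward invariant region $\mathcal U$ of positive states, attracted to a compact set with a dense orbit. This attractor carries an ergodic physical measure whose basin has full volume in $\mathcal U$.
\item[(b)] The spectrum of this measure satisfies
\[
\lambda_1>\lambda_2=0>\lambda_3>\lambda_4\ge\dots\ge\lambda_{10},\qquad
|\lambda_j/\e-\lambda_j^L|<\delta\ \ (j\le3),\qquad \lambda_4\le-\e/\delta .
\]
Its entropy is $\lambda_1$, and its Lyapunov dimension is $2+\lambda_1/|\lambda_3|\in(2,3)$.
\item[(c)] At every point of $\mathcal U$, $\liminf_{t\to\infty}t^{-1}\ln\|D\varphi_t\|>0$. In particular, $\mathcal U$ contains no stable cycle and no stable equilibrium.
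\item[(d)] The system is structurally unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem 1 with the values \eqref{Lor}, $r=2$, $M=1/\delta$, a ball $K$ containing the closure of $U$ in its interior, and a short interval $J$ about $0$. By reducing the tolerance and $J$, we make all the fields $f_c$ as close to $f_L$ as we wish. The open set is $\Pi\times\alpha(\operatorname{int}J)$, and $\mathcal U=U\times\{|w|<1\}$. Part (a) follows from (B) and $(*)$.

(b) Let $\psi_\tau$ be the flow of $f_c$. In the time $\tau$, its index along the flow is zero. Its highest index is the mean of $\ln|\det(D\psi_1|E^{cu})|$, and the sum of its three indices is the mean of $\operatorname{div}f_c$. By the continuity in (B), these means tend to $\lambda_1^L$ and $-41/3$ as $f_c\to f_L$. The other seven indices are at most $-M$. Returning to the time $t$ multiplies the indices and the entropy by $\e$. The dimension formula follows because $\lambda_1+\lambda_3<0$.

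(c) Choose $\tau_0$ so large that $D\psi_{\tau_0}$ multiplies areas in $E^{cu}$ by more than $2$ and, by domination, maps a narrow cone field about $E^{cu}$ strictly into itself. By continuity, both properties hold for planes in an extension of this cone field to a small forward invariant neighbourhood of the attractor. Every trajectory in $U$ enters this neighbourhood. From then on, the area in some tangent plane at least doubles in each time $\tau_0$. Areas grow by a factor of at most $\|D\psi_\tau\|^2$, so
\[
\liminf_{\tau\to\infty}\tau^{-1}\ln\|D\psi_\tau\|\ge\frac{\ln2}{2\tau_0}.
\]
In the coordinates $(*)$, $D\psi_\tau$ is a block of the derivative of the full flow. This proves (c).

(d) Take a $C^1$-small perturbation of $f_c$ that creates a homoclinic loop. Multiply it by a fixed cutoff function of $w$, equal to $1$ near $w=0$, and add it to the first equation of $(*)$. This shows that the system is a $C^1$ limit of systems with homoclinic loops.
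\end{proof}

\subsection{Formation of a fold under a change of the dissipation}

Theorem 2(d) allows arbitrary small perturbations of the equations. In the next result, the bifurcations are produced by $\alpha$ alone.

\begin{theorem}
Every neighbourhood of $\alpha_*$ contains an interval $I$ with the following property. For an open set of positive values of the other 36 constants, containing a point with the twelve prescribed values:
\begin{enumerate}
\item[(a)] at some $\alpha\in I$, the system has a homoclinic loop of a saddle-focus;
\item[(b)] for a set of $\alpha\in I$ of positive Lebesgue measure, it has an ergodic physical measure with $\lambda_1>\lambda_2=0>\lambda_3\ge\dots\ge\lambda_{10}$, generated by a return map close to a quadratic fold;
\item[(c)] $I$ contains an open interval in which homoclinic tangencies occur for a dense set of $\alpha$, and infinitely many stable cycles coexist for a residual set of $\alpha$. The system is structurally unstable at every point of this interval.
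\end{enumerate}
\end{theorem}

We first pass to a further limit of \eqref{NF}. For small $\epsilon>0$ and fixed $\tilde b>0$, $\tilde\omega\ne0$, $\tilde\gamma$, put
\begin{gather*}
\gamma=\epsilon\tilde\gamma,\quad b=\epsilon\tilde b,\quad \rho=\epsilon,\quad
\omega=\epsilon^2\tilde\omega-2\epsilon,\quad \mu=3+\omega+\rho,\quad c=-2+\epsilon^4\tilde c/3,\\
X=1+\epsilon^2F/3,\qquad Z=\omega+\rho+\epsilon^4\tilde\omega W/3 .
\end{gather*}
Then
\begin{align*}
c+\mu X-X^3-XZ&=\tfrac13\epsilon^4(\tilde c-F^2-\tilde\omega W)+O(\epsilon^6),\\
\omega X+\rho X^2-Z&=\tfrac13\epsilon^4\tilde\omega(F-W)+O(\epsilon^5).
\end{align*}
Take $\epsilon\tau$ as the new time, call it $\tau$ again, and drop the tildes. As $\epsilon\to0$, the family converges with all derivatives on compact sets to
\begin{equation}\label{quad}
F''+\gamma F'=c-F^2-\omega W,\qquad W'=b(F-W).
\end{equation}

\begin{lemma}
There are $\gamma$, $\omega\ne0$ and $b>0$ for which \eqref{quad} has a homoclinic loop at $c=1/4$ that splits with nonzero speed as $c$ varies. The eigenvalues of its equilibrium are a positive multiple of $1,\ -\nu\pm i\varpi$, where $\varpi>0$ and $\nu\in(\frac12,1)$ is irrational.
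\end{lemma}

\begin{proof}
Write $c=q^4/4$, with $q$ and $b$ near $1$. At $\gamma=\omega=0$ there is a loop
\[
F_0=-\tfrac12q^2+\tfrac32q^2\operatorname{sech}^2(q\tau/2),
\]
with $W_0$ the bounded solution of $W'=b(F_0-W)$. The eigenvalues of its saddle are $q,-q,-b$. For all parameters, the function $\mathcal E=F'^2/2-cF+F^3/3$ satisfies $\mathcal E'=-\gamma F'^2-\omega WF'$.

Use $(\mathcal E,W)$ as coordinates on the section $F'=0$ near the top of the loop. For small $\gamma,\omega$, the stable manifold meets the section in a graph over $W$, and the unstable separatrix meets it in a point. Their difference $\Delta$ in the coordinate $\mathcal E$ is smooth in $(\gamma,\omega,q,b)$. Integration of $\mathcal E'$ along the two half-orbits gives Melnikov's formula
\[
\Delta=-\gamma\int F_0'^2\,d\tau-\omega\int W_0F_0'\,d\tau+O(\gamma^2+\omega^2).
\]
After subtraction of the limit $-q^2/2$, the Fourier transform of $W_0$ is that of $F_0$ multiplied by $b/(b+i\Omega)$. Parseval's identity yields
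\[
\mathcal J(q,b):=-\frac{\int W_0F_0'\,d\tau}{\int F_0'^2\,d\tau}
=\int\frac{b}{b^2+q^2\Omega^2}\,\mathcal P(\Omega)\,d\Omega .
\]
Here $\mathcal P$ is the probability density proportional to the squared modulus of the Fourier transform of $(\operatorname{sech}^2(\tau/2))'$. It does not depend on $q$, so $\partial_q\mathcal J<0$.

By the implicit function theorem, a loop exists on a surface $\gamma=\Gamma(\omega,q,b)=\omega\mathcal J+O(\omega^2)$. For small $\omega\ne0$, we have $\partial_q\Gamma=\omega(\partial_q\mathcal J+O(\omega))\ne0$. Hence $\partial_q\Delta=-\partial_\gamma\Delta\,\partial_q\Gamma\ne0$ on this surface.

Now take $q=1$, $b=1-\vartheta$, $\omega=-2\vartheta^2$ and $\gamma=\Gamma=O(\vartheta^2)$, with $\vartheta>0$ small. The equilibrium has $2F_e=-1+O(\vartheta^2)$, and its characteristic polynomial is
\[
(\ell^2+\gamma\ell+2F_e)(\ell+b)+\omega b .
\]
One root is $1+O(\vartheta^2)$. At $\ell=-1+\vartheta\ell_1$, the polynomial equals $-2\vartheta^2(\ell_1^2-\ell_1+1+O(\vartheta))$. So the other roots are $-1+\vartheta(1\pm i\sqrt3)/2+O(\vartheta^2)$. Thus $\nu=1-\vartheta/2+O(\vartheta^2)$. This function is continuous and nonconstant, so we can choose a small $\vartheta$ for which it is irrational.
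\end{proof}

\begin{lemma}
For every $j$, the family in Lemma 1 has a return map which, after a change of coordinates and of the parameter $c$, is arbitrarily $C^j$-close to $(x,y)\mapsto(x^2+a,0)$ on $|x|,|y|,|a|\le3$.
\end{lemma}

\begin{proof}
The notation is local to this proof. Since $\nu$ is irrational, the eigenvalues have no resonances. For $c$ near $1/4$, the family can therefore be linearized near the equilibrium, with any prescribed finite smoothness in the coordinates and in $c$ \cite{IY}. After a constant change of time it reads
\[
v'=-\sigma v,\qquad z'=z,\qquad v\in\mathbb C,\ z\in\mathbb R,
\]
where $\sigma$ depends on $c$ and equals $\sigma_0=\nu-i\varpi$ at $c=1/4$. Scale $v$ and $z$ so that the loop leaves through $(0,1)$ and returns through $(1,0)$.

Take the section on which $v=\xi$ is real and near $1$. A point $(\xi,z)$ on it with $z>0$ reaches the plane $z=1$ at $v=\xi z^\sigma$. It then returns to the section at
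\[
\bar\xi=1+O(|v|+|\Delta|),\qquad \bar z=\Delta+\Re(Lv)+O(|v|^2+|\Delta v|).
\]
Here $L\ne0$, because this passage is a local diffeomorphism. By Lemma 1, the splitting $\Delta$ can replace $c$ as the parameter.

Choose $z_0>0$ so that $L_0=Lz_0^{-i\varpi}$ satisfies $\Re(\sigma_0L_0)=0$. Put
\[
z_n=z_0e^{-2\pi n/\varpi},\qquad \epsilon_n=z_n^{1-\nu},\qquad z=z_n\zeta,\qquad \Delta=z_n^\nu g .
\]
The return map becomes
\[
\bar\xi=1+z_n^\nu P_n(\xi,\zeta,g),\qquad \bar\zeta=\epsilon_n^{-1}R_n(\xi,\zeta,g).
\]
For $(\xi,\zeta)$ near $(1,1)$ and bounded $g$, the $P_n$ are bounded in $C^{j+3}$, and
\[
R_n\to R_\infty=g+\xi\Re(L_0\zeta^{\sigma_0})\quad\text{in }C^{j+3}.
\]
The dependence of $\sigma$ on $\Delta$ disappears in the limit because $z_n^\nu\ln z_n\to0$. At $\xi=\zeta=1$, we have $\partial_\zeta R_\infty=0$ and
\[
2C_0:=\partial_\zeta^2R_\infty=\varpi\Im(\sigma_0L_0)\ne0 .
\]

Consider the equations $\xi=1+z_n^\nu P_n$, $R_n=\epsilon_n\zeta$, $\partial_\zeta R_n=0$. Their limit has the solution $\xi=\zeta=1$, $g=-\Re L_0$. Its Jacobian in $(\xi,g,\zeta)$ is triangular with diagonal $1,1,2C_0$. So, for large $n$, they have a nearby solution $(\xi_n,\zeta_n,g_n)$. Substitute
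\[
\zeta=\zeta_n+\frac{\epsilon_nx}{C_0},\qquad
\xi=\xi_n+\epsilon_n^2z_n^{\nu-1/2}y,\qquad
g=g_n+\frac{\epsilon_n^2a}{C_0}.
\]
Since $\frac12<\nu<1$, both $\epsilon_n$ and $z_n^{\nu-1/2}$ tend to zero. Taylor's formula gives, in $C^j$,
\[
\bar x=x^2+a+o(1),\qquad
\bar y=\frac{z_n^\nu\,O(\epsilon_n)}{\epsilon_n^2z_n^{\nu-1/2}}=O(z_n^{\nu-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 3]
We first check that (D) applies to every family of embeddings sufficiently close to $(x^2+a,0)$; compare \cite{PT}. The limit map has the fixed point $(x_+,0)$, where $x_+=(1+\sqrt{1-4a})/2$. At $a=-2$ its multipliers are $4$ and $0$. Its local stable manifold is $x=x_+$. An iterate of an arc of its local unstable manifold covers diffeomorphically a segment of $y=0$ about $x=0$. The horizontal distance from the second image of this segment to the stable manifold is
\[
\mathcal D(x,a)=(x^2+a)^2+a-x_+(a).
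\]
At $(x,a)=(0,-2)$,
\[
\mathcal D=\mathcal D_x=0,\qquad \mathcal D_{xx}=-8,\qquad \mathcal D_a=-8/3 .
\]
Local invariant manifolds depend continuously on the family in the smooth topology. By the implicit function theorem, every close family has a quadratic homoclinic tangency that unfolds with nonzero speed. Its Jacobian is close to zero, so (D) applies.

Now fix $j$ and $n$ in Lemma 2 so large that (C) and (D) apply to the return map and to all nearby families. With $n$ fixed, the orbit segments defining this map have bounded duration and cross the section transversally. Hence both conclusions persist under perturbations of the family \eqref{quad} that are small in $C^r$ on a compact set, for large $r$. The loop of Lemma 1 also persists at a nearby value of $c$, since it splits with nonzero speed.

Choose $\epsilon$ so that the rescaled family \eqref{NF} is such a perturbation. Apply Theorem 1 with sufficiently small $\delta$, with $K$ and $J$ covering these orbits and parameter values, and put $I=\alpha(J)$. The loop gives (a).

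The parameter $a$ is a smooth function of $\alpha$ with nonzero derivative. Suspension of the measures from (C) gives physical measures of the reduced flow with one positive and one zero index. The third index is negative because the return map contracts area. The remaining seven are negative by $(*)$, which proves (b).

The tangencies and sinks from (D) lift to the full system by $(*)$. Every point of the Newhouse interval is a limit of values with a homoclinic tangency, so it is structurally unstable. This proves (c).
\end{proof}

\section{Conclusions}

The rate laws of the \emph{Arthrobacter globiformis} model have been shown to produce deterministic chaos in two ways. In the first, the model reduces to a small perturbation of the Lorenz equations. The highest Lyapunov index is then positive for every initial state in a region and every point of an open set of constants, although each of these systems is structurally unstable. In the second, a change of the dissipation coefficient creates a fold near a saddle-focus loop. Chaos then occupies a set of positive measure on the $\alpha$-axis, and bifurcations are dense in an interval.

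Theorem 2 relies on Tucker's computer-assisted theorem, while Theorems 1 and 3 use no computer assistance. The constructed constants require widely separated time scales, and we have not estimated the size of the open sets. We have not proved that the particular attractors computed in \cite{G10} are chaotic. That question remains open, as does the existence of an attractor of this model with two positive Lyapunov indices.

\begin{thebibliography}{99}
\bibitem{NP} G. Nicolis and I. Prigogine, \emph{Self-Organization in Nonequilibrium Systems} (Wiley, New York, 1977).
\bibitem{Gachok} V.P. Gachok, V.I. Grytsay, A.Yu. Arinbasarova, A.G. Medentsev, K.A. Koshcheyenko, and V.K. Akimenko, Biotechnol. Bioeng. \textbf{33}, 661 and 668 (1989).
\bibitem{G10} V. Grytsay, Structural instability of a biochemical process, arXiv:1707.08724.
\bibitem{GM13} V.I. Grytsay and I.V. Musatenko, Ukr. J. Phys. \textbf{58}, 677 (2013); arXiv:1707.08428.
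\bibitem{G17} V.I. Grytsay, Ukr. J. Phys. \textbf{62}, 448 (2017); arXiv:1707.04440.
\bibitem{G25} V. Grytsay, Characteristics of the invariant measure of the strange attractor of the bacteria mathematical model, arXiv:2504.11189.
\bibitem{ST} M. Susits and J. T\'oth, Rigorously proven chaos in chemical kinetics, arXiv:2402.18523.
\bibitem{Plesa} T. Plesa, Mapping dynamical systems into chemical reactions, arXiv:2406.03473.
\bibitem{DIR} F. Drubi, S. Ib\'a\~nez, and J.A. Rodr\'iguez, J. Differential Equations \textbf{239}, 371 (2007).
\bibitem{SST} A.L. Shilnikov, L.P. Shilnikov, and D.V. Turaev, Int. J. Bifurcation Chaos \textbf{3}, 1123 (1993).
\bibitem{OT} I.I. Ovsyannikov and D.V. Turaev, Nonlinearity \textbf{30}, 115 (2017); arXiv:1508.07565.
\bibitem{Sh} L.P. Shilnikov, Soviet Math. Dokl. \textbf{6}, 163 (1965).
\bibitem{OS} I.M. Ovsyannikov and L.P. Shilnikov, Math. USSR Sbornik \textbf{58}, 557 (1987).
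\bibitem{Bel} L.A. Belyakov, Math. Notes \textbf{28}, 910 (1980).
\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge Univ. Press, Cambridge, 1993).
\bibitem{R73} C. Robinson, $C^r$ structural stability implies Kupka--Smale, in \emph{Dynamical Systems}, ed. by M.M. Peixoto (Academic Press, New York, 1973).
\bibitem{Fen} N. Fenichel, J. Differential Equations \textbf{31}, 53 (1979); C.K.R.T. Jones, Geometric singular perturbation theory, in Lecture Notes in Math. \textbf{1609} (Springer, Berlin, 1995).
\bibitem{Tucker} W. Tucker, Found. Comput. Math. \textbf{2}, 53 (2002).
\bibitem{MPP} C.A. Morales, M.J. Pacifico, and E.R. Pujals, Ann. of Math. \textbf{160}, 375 (2004).
\bibitem{APPV} V. Ara\'ujo, M.J. Pacifico, E.R. Pujals, and M. Viana, Trans. Amer. Math. Soc. \textbf{361}, 2431 (2009).
\bibitem{Araujo} V. Ara\'ujo, On the statistical stability of families of attracting sets and the contracting Lorenz attractor, J. Stat. Phys. \textbf{182} (2021); arXiv:2006.12157, Sec.~1.2.
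\bibitem{ABS} V.S. Afraimovich, V.V. Bykov, and L.P. Shilnikov, Trudy Moskov. Mat. Obshch. \textbf{44}, 150 (1982); J. Guckenheimer and R.F. Williams, Publ. Math. IH\'ES \textbf{50}, 59 (1979).
\bibitem{Hayashi} S. Hayashi, Ann. of Math. \textbf{145}, 81 (1997).
\bibitem{Berger} P. Berger, Abundance of non-uniformly hyperbolic H\'enon-like endomorphisms, Ast\'erisque \textbf{410} (2019); arXiv:0903.1473.
\bibitem{BC} M. Benedicks and L. Carleson, Ann. of Math. \textbf{133}, 73 (1991); L. Mora and M. Viana, Acta Math. \textbf{171}, 1 (1993); M. Benedicks and L.-S. Young, Invent. Math. \textbf{112}, 541 (1993).
\bibitem{New} S.E. Newhouse, Publ. Math. IH\'ES \textbf{50}, 101 (1979); C. Robinson, Comm. Math. Phys. \textbf{90}, 433 (1983).
\bibitem{IY} Yu.S. Ilyashenko and S.Yu. Yakovenko, Russian Math. Surveys \textbf{46}, No.~1, 1 (1991).
\end{thebibliography}
\end{document}
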